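\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sylvester-Gallai Theorems for Closed Sets\\ over the Quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a set of points, finite or not, a Sylvester-Gallai (SG) configuration
if no line meets it in exactly two points.
Elkies, Pretorius and Swanepoel (2006) proved that a finite SG configuration
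in quaternionic projective space lies in a three-dimensional flat.
We prove the same conclusion for every closed SG configuration whose
two-dimensional Hausdorff measure is zero.
In this form neither the number three nor the number two can be improved.
We then show that for each $d\geq4$ the least Hausdorff dimension of a closed
SG configuration spanning $d$ dimensions is exactly $d-2$,
over the reals, the complex numbers and the quaternions.
\end{abstract}

\section{Introduction}
Let $\D$ be one of $\R$, $\C$ and the quaternions $\Quat$, and write
$\Proj^n(\D)$ for projective $n$-space over $\D$ with its usual topology.
We call $S\subseteq\Proj^n(\D)$ a \emph{Sylvester-Gallai configuration}
(SG configuration) if no line contains exactly two points of $S$.
We do not require $S$ to be finite.

The finite case is well understood.
Over $\R$ it is the Sylvester-Gallai theorem (see the survey \cite{BM}).
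Kelly \cite{Kelly} showed that a finite SG configuration over $\C$ is coplanar.
Elkies, Pretorius and Swanepoel \cite{EPS} found an elementary proof of this,
and showed that over $\Quat$ a finite SG configuration lies in a
three-dimensional flat.
Later Dvir, Garg, Oliveira and Solymosi \cite{DGOS}, extending the method of
\cite{DSW}, proved the following.
Suppose that finitely many $\ell$-dimensional subspaces of a complex vector
space pairwise intersect in $\{0\}$, and that the sum of any two contains a
third.  Then they span at most $4\ell-1$ dimensions.
The points of $\Proj^n(\Quat)$ are two-dimensional complex subspaces of
$\Quat^{n+1}$.  So the vectors representing a finite SG configuration span at
most $7$ complex dimensions, and hence at most $3$ quaternionic dimensions.
The published results therefore give:

\begin{theorem}[Sylvester-Gallai; Kelly; Dvir-Garg-Oliveira-Solymosi]
\label{finite}
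A finite SG configuration is collinear if it lies in $\Proj^n(\R)$,
and coplanar if it lies in $\Proj^n(\C)$ or $\Proj^n(\Quat)$.
\end{theorem}

Our subject is how far the hypothesis of finiteness can be relaxed.
The whole space is a closed SG configuration, and $\Proj^n(\Q)$ is a countable
one, so neither closedness nor smallness suffices alone.
Theorems of Sylvester type for finite families of disjoint compact sets are old
(see \cite{HK}), and recent variants for convex bodies and segments appear in
\cite{BDSYZ}.
The earlier work closest to ours is that of Borwein \cite{Borwein}, who proved
that a countable compact set spanning $\R^3$ meets some line in exactly two
points.  This is the real case of our first result.

\begin{theorem}\label{countable}
A countable closed SG configuration in $\Proj^n(\R)$ is coplanar.
A countable closed SG configuration in $\Proj^n(\Quat)$ lies in a
three-dimensional flat.
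\end{theorem}

Let $\Haus^m$ denote $m$-dimensional Hausdorff measure.
We call $\Haus^1$ \emph{length} and $\Haus^2$ \emph{area}.
The classical trisecant lemma says that a general chord of an irreducible
non-planar complex algebraic curve does not meet the curve again; see
\cite{KKT} for extensions to other varieties.
We prove a statement of the same kind for closed sets, with no regularity
assumption.

\begin{theorem}\label{trisecant}
Let $S$ be a closed SG configuration in $\Proj^n(\Quat)$.
\begin{enumerate}
\item[\textup{(a)}] If $S$ has zero length, it is collinear or countable.
\item[\textup{(b)}] If $S$ has zero area, it is coplanar or lies on countably
many concurrent lines.
\end{enumerate}
\end{theorem}

From this we obtain our main result, which is the theorem of \cite{EPS} with
``finite'' replaced by ``closed and of zero area''.

\begin{theorem}\label{main}
Every closed SG configuration of zero area in $\Proj^n(\Quat)$ lies in a
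three-dimensional flat.
\end{theorem}

In particular, this applies to all closed SG configurations of Hausdorff
dimension less than $2$.
The conclusion is sharp, because a countable closed SG configuration can span
$\Proj^3(\C)$.
The exponent in the hypothesis is sharp as well, by the case $d=4$ of our last
theorem.

\begin{theorem}\label{alldim}
Let $S$ be a closed SG configuration spanning $\Proj^d(\D)$, where either
$d\geq4$, or $\D=\R$ and $d\geq2$.  Then $\Haus^{d-2}(S)>0$.
Conversely, for each $d\geq2$ some closed SG configuration of Hausdorff
dimension $d-2$ spans $\Proj^d(\R)$.
\end{theorem}

Thus for $d\geq2$ the least Hausdorff dimension of a closed SG configuration
spanning $\Proj^d(\D)$ is $d-2$, except for $\Proj^3(\C)$ and $\Proj^3(\Quat)$,
where it is $0$.
As far as we know, Theorems~\ref{trisecant}, \ref{main} and \ref{alldim} are new
over $\R$ and $\C$ too.

Section~\ref{notation} lists the standard facts we need.
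Theorems~\ref{countable}--\ref{alldim} are then proved in order in
Sections~\ref{countablesection}--\ref{alldimsection}.
The examples are at the ends of Sections~\ref{countablesection} and
\ref{alldimsection}.

\section{Notation and definitions}\label{notation}
Scalars act on $\Quat^{n+1}$ from the right, and $[w]$ is the point represented
by a non-zero vector $w$.
The inclusions $\Proj^n(\R)\subset\Proj^n(\C)\subset\Proj^n(\Quat)$ preserve
linear dependence and independence, so we may always work in $\Proj^n(\Quat)$.
We write $\spn{A}$ for the flat spanned by $A$, and $\dim\spn{A}$ for its
projective dimension over $\Quat$.
A \emph{secant} of $S$ is a line containing at least two points of $S$.
Finite sets count as countable.

The lines of $\Proj^n(\Quat)$ form a compact metric space.
The line through two distinct points depends continuously on them, and the lines
meeting a given compact set form a closed set.
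For a flat $F$, the \emph{projection} $\pi_F$ sends a point $p\notin F$ to
$\spn{F,p}$, viewed as a point of the quotient projective space.
Hausdorff measures are taken with respect to a fixed Riemannian metric.
Projections are locally Lipschitz, so they take $\Haus^m$-null sets to
$\Haus^m$-null sets.

The intersection of an SG configuration $S$ with a flat $F$ is again an SG
configuration.  If $p\in S\setminus F$, the line from $p$ to a point of
$S\cap F$ contains a third point of $S$, and this point is not in $F$.  Hence
\begin{equation}\label{shadow}
\text{the projection of $(S\cap\spn{F,p})\setminus(F\cup\{p\})$ from $p$ into
$F$ contains $S\cap F$.}
\end{equation}

A \emph{continuum} is a compact connected set with more than one point.
A continuum has positive length, and each of its non-empty relatively open
subsets contains a continuum.
If a compact metric space contains no continuum, then each of its points has
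arbitrarily small neighbourhoods that are both open and closed.
We often use Baire's theorem: in a locally compact metric space, a countable
union of closed nowhere dense sets has empty interior.

From measure theory we need only the following consequence of Eilenberg's
inequality \cite[Theorem~7.7]{Mattila}.

\begin{lemma}\label{slice}
Let $m\geq1$, let $A$ be a subset of a Euclidean or projective space with
$\Haus^m(A)=0$, and let $f\colon A\to\R$ be locally Lipschitz.
Then $\Haus^{m-1}(f^{-1}(\tau))=0$ for almost every $\tau\in\R$.
\end{lemma}

Finally, call a non-empty compact set $K$ \emph{irreducible} if each of its
non-empty relatively open subsets spans $\spn{K}$.
By Baire's theorem, an irreducible set that is covered by countably many flats
lies in one of them.

\begin{lemma}\label{decompose}
Every compact set $A\subseteq\Proj^n(\Quat)$ is a countable union of irreducible
sets.
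\end{lemma}

\begin{proof}
We use induction on $\dim\spn{A}$.
Remove from $A$ every relatively open set that can be covered by countably many
proper subflats of $\spn{A}$, and let $K$ be the compact set that remains.
Since $A$ has a countable base, $A\setminus K$ is itself covered by countably
many proper subflats.  It follows that $K$ is empty or irreducible.
Now apply the induction hypothesis to the intersection of $A$ with each of these
subflats.
\end{proof}

\section{Proof of Theorem~\ref{countable}}\label{countablesection}
Borwein \cite{Borwein} showed that a countable compact set spanning $\R^2$ has a
secant containing only finitely many of its points.
In the same spirit, we look for a hyperplane to which Theorem~\ref{finite}
applies.

Let $S$ be a countable closed SG configuration spanning $\Proj^d(\Quat)$, with
$d\geq1$.
Call a flat $F$ \emph{detached} if $S\cap F$ spans $F$ and is relatively open in
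$S$.  The empty flat is detached.
If $F$ is a detached proper flat, then $\pi_F(S\setminus F)$ is non-empty,
countable and compact, so it has an isolated point.
This point is a detached flat of dimension $\dim F+1$.
By repeating this step we reach a detached hyperplane $\Pi$.

\begin{lemma}\label{detached}
The set $S\cap\Pi$ is finite.
\end{lemma}

By Theorem~\ref{finite}, the lemma gives $d-1\leq2$, and $d-1\leq1$ when $S$ is
real.  This is what we have to show.

\begin{proof}[Proof of Lemma~\ref{detached}]
Otherwise there are points $p_j\neq q$ in $S\cap\Pi$ with $p_j\to q$.
The set $A=S\setminus\Pi$ is non-empty, countable and compact.
So we may choose $a\in A$ such that the line $\ell=\spn{q,a}$ is an isolated
point of $\pi_q(A)$.
The line $\spn{p_j,a}$ contains a third point $a_j$ of $S$, and $a_j\in A$.
These lines tend to $\ell$, so along a subsequence $a_j$ tends to a point of
$A\cap\ell$.
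Then $\pi_q(a_j)\to\ell$, and hence $a_j\in\ell$ for large $j$.
This gives $p_j\in\spn{a,a_j}=\ell$, although $\ell$ meets $\Pi$ only in $q$.
\end{proof}

Theorem~\ref{countable} is proved. \qed

\bigskip
The bound three is attained over $\C$.
The example is the projective dual of the periodic arrangement of planes in
\cite[Section~4]{EPS}, with its limit point added.
Let $\omega=e^{2\pi i/3}$, and consider the nine vectors
$e_p-\omega^ce_{p+1}$ of $\C^3$, with $p$ and $c$ taken modulo $3$.
They satisfy $\sum_{c}\omega^c(e_p-\omega^ce_{p+1})=0$ and
\[
(e_1-\omega^ae_2)+\omega^a(e_2-\omega^be_3)
 +\omega^{a+b}(e_3-\omega^{-a-b}e_1)=0.
\]
So for any two of them, a third is a linear combination of those two with
coefficients in $\Z[\omega]$.
Let $S$ consist of $[0,0,0,1]$ and all points $[w,m]$, where $w$ is one of the
nine vectors and $m\in\Z[\omega]$.
A secant through $[0,0,0,1]$ contains infinitely many points of $S$, and the
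relations above supply a third point on every other secant.
The set $S$ spans $\Proj^3(\C)$, and it is closed because $\Z[\omega]$ is a
lattice in $\C$.

\section{Proof of Theorem~\ref{trisecant}}\label{trisecantsection}
Throughout this section $S$ is a closed SG configuration in $\Proj^n(\Quat)$.
We treat the two parts together, with $k=1$ for (a) and $k=2$ for (b).
The idea is to find three pieces $X,Y,Z$ of $S$ such that we can project back
and forth between $Y$ and $Z$ from any point of $X$, as in classical web
geometry.
Using two nearby centres in turn moves a point by a small step, and many such
steps force $S$ to be large.

Call a set of lines \emph{$k$-thin} if there are countably many $(k-1)$-flats
such that each line of the set meets one of them.
A countable union of $k$-thin sets is $k$-thin.

\begin{lemma}\label{joins}
Let $K,K'$ be irreducible sets with $\dim\spn{K}\geq k$, $\dim\spn{K'}\geq k$
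and $\dim\spn{K,K'}>k$.
If $O\subseteq K$ and $O'\subseteq K'$ are disjoint, non-empty and relatively
open, then the set of lines joining $O$ to $O'$ is not $k$-thin.
\end{lemma}

\begin{proof}
Suppose it is.  By Baire's theorem in $O\times O'$, we may shrink $O$ and $O'$
so that all these lines meet a single $(k-1)$-flat $E$.
Choose $p\in O\setminus E$ and $p'\in O'\setminus E$.
Then $O'\subseteq\spn{E,p}$ and $O\subseteq\spn{E,p'}=\spn{E,p}$.
So this $k$-flat contains both $K$ and $K'$, a contradiction.
\end{proof}

\begin{lemma}\label{secants}
If $S$ neither lies in a $k$-flat nor is covered by countably many
$(k-1)$-flats, then the set of its secants is not $k$-thin.
\end{lemma}

\begin{proof}
Write $S$ as a countable union of irreducible sets.
One of them, $K$, spans a flat $F$ of dimension at least $k$.
If $\dim F>k$, apply Lemma~\ref{joins} with $K'=K$.
Otherwise there is a point $p\in S\setminus F$.
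If $S\setminus F$ were covered by countably many $(k-1)$-flats, then by
\eqref{shadow} so would $K$ be, which is impossible.
Hence one of the irreducible sets, $K'$, has $\dim\spn{K'}\geq k$ and is not
contained in $F$.  Again Lemma~\ref{joins} applies.
\end{proof}

A \emph{$k$-web} in $S$ consists of three distinct points $x,y,z$ on a line $L$
and irreducible subsets $X\ni x$, $Y\ni y$, $Z\ni z$ of $S$, with $X$ disjoint
from $Y\cup Z$, such that:
\begin{enumerate}
\item[(W1)] $\dim\spn{X}\geq k$, $\dim\spn{Y,x}>k$ and $\dim\spn{Z,x}>k$;
\item[(W2)] for all neighbourhoods $O_y$ of $y$ and $O_z$ of $z$ there is a
neighbourhood of $L$ in which every line that meets $X$ and $Y\cup Z$ meets both
$Y\cap O_y$ and $Z\cap O_z$.
\end{enumerate}
Call a secant \emph{split} if its intersection with $S$ is disconnected.

\begin{lemma}\label{webexists}
If the set of split secants is not $k$-thin, then $S$ contains a $k$-web.
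\end{lemma}

\begin{proof}
For open sets $U_1,U_2$ with disjoint closures, let $\CN$ be the open set of
lines $\ell$ with $S\cap\ell\subseteq U_1\cup U_2$.
Put $S_i=S\cap\overline{U_i}$, and let $\CL$ be the set of lines in $\CN$ that
meet both $S_1$ and $S_2$.  It is relatively closed in $\CN$.
Every split secant belongs to such a set $\CL$, with $U_1$ and $U_2$ finite
unions of balls from a fixed countable base.
So we may fix $U_1,U_2$ for which $\CL$ is not $k$-thin.

Let $\CL^*$ be what remains of $\CL$ after all its $k$-thin relatively open
subsets are removed.
The space of lines has a countable base, so the removed set is $k$-thin.
Hence $\CL^*$ is non-empty and locally compact, and none of its non-empty
relatively open subsets is $k$-thin.
In particular, the lines of $\CL^*$ meeting a given $(k-1)$-flat form a closed
nowhere dense subset of $\CL^*$.

Write $S_1$ and $S_2$ as countable unions of irreducible sets, which we call
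pieces.
For each piece $K$ with $\dim\spn{K}\leq k$, fix a $(k-1)$-flat $E_K$ that
contains $\spn{K}$ or is contained in it.
For each piece $K$ and each basic ball $W$, let $\CL^*(K,W)$ be the relatively
closed set of lines in $\CL^*$ that meet $K\cap\overline W$.
Its boundary in $\CL^*$ is nowhere dense.
By Baire's theorem some $L\in\CL^*$ meets no $E_K$ and lies on none of these
boundaries.

The line $L$ meets $S_1$ and $S_2$, so it contains a third point of $S$.
After interchanging $S_1$ and $S_2$ if necessary, we have distinct points
$x\in S_1$ and $y,z\in S_2$ on $L$.  Let $X,Y,Z$ be pieces containing them.
Since $L$ meets no $E_K$, each of these pieces spans at least $k$ dimensions.
If $\dim\spn{Y}=k$, then $L\not\subseteq\spn{Y}$, because every line in
$\spn{Y}$ meets $E_Y$.  In that case $x\notin\spn{Y}$.
So $\dim\spn{Y,x}>k$ in all cases.  The same holds for $Z$, which proves (W1).

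Now let a line of $\CN$ meet $X$ and $Y\cup Z$.
It belongs to $\CL$, and by Lemma~\ref{joins} none of its neighbourhoods in
$\CL$ is $k$-thin.  Thus it belongs to $\CL^*$.
If $W$ is a basic ball containing $y$, then $L$ lies in $\CL^*(Y,W)$ and not on
its boundary.  So all lines of $\CL^*$ near $L$ meet $Y\cap\overline W$.
The same holds for $z$ and $Z$, which proves (W2).
\end{proof}

The main step is the following lemma.  We prove it at the end of the section.

\begin{lemma}\label{weblarge}
For a $1$-web, $\pi_x(Y)$ contains a continuum.
For a $2$-web, $\pi_x(Y)$ has positive area.
\end{lemma}

Part (a) of Theorem~\ref{trisecant} is immediate from the next statement, which
we shall need again in Section~\ref{alldimsection}.

\begin{lemma}\label{continuum}
If $S$ is uncountable and not collinear, then $\pi_x(S\setminus\{x\})$ contains
a continuum for some $x\in S$.
\end{lemma}

\begin{proof}
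If $S$ contains no continuum, then all secants are split, and we apply
Lemmas~\ref{secants}, \ref{webexists} and \ref{weblarge} with $k=1$.
Otherwise fix three non-collinear points of $S$ and a continuum
$\Gamma\subseteq S$ avoiding them.
One of the three, $x$, is off the line through two chosen points of $\Gamma$.
Then $\pi_x(\Gamma)$ is a continuum.
\end{proof}

We turn to part (b).  Let $S$ have zero area and not be coplanar.
By Lemma~\ref{weblarge} it contains no $2$-web.
So by Lemma~\ref{webexists} there are lines $E_1,E_2,\dots$ such that every
split secant meets some $E_j$.

We first show that $S$ is covered by countably many lines.
If it is not, Lemma~\ref{secants} gives a secant $\ell$ that meets no $E_j$.
Then $\Gamma=S\cap\ell$ is a continuum.
Choose $p\in S$ outside $\ell$ and all the $E_j$.
The plane $\spn{\ell,p}$ contains no $E_j$, since two lines in a plane meet.
So it meets each $E_j$ in at most one point.
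For all but countably many $q\in\Gamma$ the line $\spn{p,q}$ therefore misses
every $E_j$, and meets $S$ in a continuum.
Fix $q_0\in\Gamma$.  For $a\neq p$ in $S\cap\spn{\ell,p}$, let $f(a)$ be the
distance from $q_0$ to the point $\spn{p,a}\cap\ell$.
This function is locally Lipschitz.
For all but countably many $\tau$ in the non-degenerate interval $f(\Gamma)$,
the set $f^{-1}(\tau)$ has positive length.
This contradicts Lemma~\ref{slice}.

Fix countably many lines covering $S$, and call one of them \emph{heavy} if it
contains uncountably many points of $S$.
All but countably many points of $S$ lie on heavy lines, so it is enough to show
that the heavy lines, if there are any, are concurrent.

Suppose two heavy lines $\ell_1,\ell_2$ are skew, and let $m$ be any other line
of the cover.
At most one $p\in\ell_1$ lies on $m$.
Also at most one $p\in\ell_1$ satisfies $m\subseteq\spn{p,\ell_2}$, because two
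such planes meet only in $\ell_2$.
For every other $p\in\ell_1$ the plane $\spn{p,m}$ does not contain $\ell_2$, so
at most one line from $p$ to $\ell_2$ meets $m$.
We can therefore choose first $p\in S\cap\ell_1$ and then $q\in S\cap\ell_2$ so
that $\spn{p,q}$ meets no such $m$.
This secant contains no third point of $S$, a contradiction.

Thus any two heavy lines meet.
If $\ell$ is heavy and $p\in S\setminus\ell$, then by \eqref{shadow} the plane
$\spn{\ell,p}$ contains uncountably many points of $S\setminus\ell$, and hence a
second heavy line.
So the heavy lines span $\spn{S}$, and are not coplanar.
Pairwise intersecting lines that are not coplanar are concurrent, and (b)
follows.

\begin{proof}[Proof of Lemma~\ref{weblarge}]
Choose homogeneous coordinates in $\Quat^{n-1}\times\Quat\times\Quat$ with
\[
x=[0,1,0],\qquad y=[0,0,1],\qquad z=[0,1,1].
\]
We identify $b\in\Quat^{n-1}$ with the line consisting of $x$ and the points
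$[b,s,1]$, $s\in\Quat$.
Let $B$ be the closed set of those $b\in\Quat^{n-1}$ for which this line meets
$Y$.  It is the part of $\pi_x(Y)$ in an affine chart, and $0\in B$.

\medskip\noindent\emph{Steps in $B$.}
We claim that there is an $r>0$ with the following property.
If $b\in B$ and $x'=[\nu,1,\sigma]\in X$ satisfy
$\abs{b},\abs{\nu},\abs{\sigma}<r$, then there are $t_+,t_-\in\Quat$ with
\begin{equation}\label{step}
b+(\nu-b\sigma)t_\pm\in B,\qquad \abs{t_\pm\mp1}<\tfrac1{10}.
\end{equation}
Let $O_y$ and $O_z$ consist of the points $[b,s,1]$ with $\abs{s}<1/100$ and
with $\abs{s-1}<1/100$, respectively.
Let $\CN$ be the neighbourhood of $L$ given by (W2).
Choose $r<1/100$ so that the line through $[\nu,1,\sigma]$ and $[b,s,1]$ lies in
$\CN$ whenever $\abs{\nu},\abs{\sigma}<r$, $\abs{b}<3r$ and $\abs{s}\leq2$.
The points of this line with non-zero last coordinate are
\begin{equation}\label{param}
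[\,b+(\nu-b\sigma)t,\ s+(1-s\sigma)t,\ 1\,],\qquad t\in\Quat.
\end{equation}

Now let $b$ and $x'$ be as in the claim.
By (W2), the line $b$ contains a point $y'\in Y\cap O_y$ and a point
$z'\in Z\cap O_z$.
By (W2) again, $\spn{x',y'}$ contains a point $z''\in Z\cap O_z$, and
$\spn{x',z'}$ contains a point $y''\in Y\cap O_y$.
Let $t_+$ and $t_-$ be the parameters of $z''$ and $y''$ in \eqref{param}.
Comparing middle coordinates gives $\abs{t_\pm\mp1}<1/10$.
The line $\spn{x,y''}$ meets $Y$, and so does $\spn{x,z''}$, by (W2) once more.
This proves \eqref{step}.
We call the moves from $b$ to these two points a \emph{forward} and a
\emph{backward step with centre $x'$}.

\medskip\noindent\emph{Choice of centres.}
By (W1) and irreducibility there are points $x_j=[\nu_j,1,\sigma_j]$ of
$X\setminus\{x\}$ tending to $x$.
Put $e_j=(\nu_j,\sigma_j)\in\Quat^n$ and $\epsi_j=\abs{e_j}$.
Passing to a subsequence, we may assume that $e_j/\epsi_j$ tends to a unit
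vector $e=(\nu,\sigma)$.

If $k=2$, no neighbourhood of $x$ in $X$ is collinear.
So there are also points $x_j'=[\nu_j',1,\sigma_j']$ of $X$ tending to $x$ such
that $e_j'=(\nu_j',\sigma_j')$ and $e_j$ are linearly independent.  Write
\[
e_j'=e_j\lambda_j+g_j\mu_j,
\]
where $g_j$ is a unit vector orthogonal to $e_j\Quat$ and $\mu_j$ is a positive
real number.  We may assume that $g_j\to g$.

By (W1) and irreducibility, the vectors $(b,1)$ with $b\in B$ and $\abs{b}<r$
span a vector space of dimension at least $k+1$.
Choose one of them, $(b_0,1)$, outside the span of $e$ if $k=1$, and outside the
span of $e$ and $g$ if $k=2$.  Then $u=\nu-b_0\sigma$ is non-zero.
Let $f(b)$ be the real inner product of $b-b_0$ with $u/\abs{u}$, and let
$\Omega\subset\{\abs{b}<r\}$ be the closed ball of radius $\rho$ about $b_0$.
If $\rho$ is small and $j$ is large, then $(\nu_j-b\sigma_j)/\epsi_j$ is within
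$\abs{u}/10$ of $u$ for all $b\in\Omega$.
The displacements in \eqref{step} for the centre $x_j$ are then within
$\epsi_j\abs{u}/4$ of $\pm\epsi_ju$.  Hence:
\begin{quote}
$(*)$ A step with centre $x_j$ from a point of $B\cap\Omega$ has length between
$\frac34\epsi_j\abs{u}$ and $\frac54\epsi_j\abs{u}$.
A forward step increases $f$, and a backward step decreases $f$, by at least
half its length.
\end{quote}

\medskip\noindent\emph{The case $k=1$.}
Suppose $B$ contains no continuum.
Then $b_0$ lies in a compact set $Q\subseteq B\cap\Omega$ that is relatively
open in $B$, and so has positive distance from $B\setminus Q$.
For large $j$, a forward step from a point of $Q$ at which $f$ is largest ends
in $Q$.  This contradicts $(*)$.

\medskip\noindent\emph{The case $k=2$.}
We shall make progress with the centre $x_j'$, and use the centre $x_j$ to return
to a fixed compact set.  We first define the function that measures progress.
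The vectors $e_j/\epsi_j$, $g_j$ and $(b_0,1)$ have linearly independent limits.
So for large $j$ there are uniformly bounded linear functionals
$\alpha_j,\beta_j\colon\Quat^n\to\Quat$ with
\[
\alpha_j(e_j)=\beta_j(e_j)=\beta_j(g_j)=0,\qquad
\alpha_j(g_j)=\beta_j(b_0,1)=1.
\]
Decrease $\rho$ so that $\abs{\beta_j(b,1)-1}<1/10$ for all $b\in\Omega$ and all
large $j$, and put
\[
h_j(b)=\operatorname{Re}\bigl(\alpha_j(b,1)\,\beta_j(b,1)^{-1}\bigr).
\]
A step with centre $x_j$ replaces $(b,1)$ by $(b,1)(1-\sigma_jt)+e_jt$.
This multiplies the values of $\alpha_j$ and $\beta_j$ on the right by the same
non-zero factor, so it leaves $h_j$ unchanged.
In the same way, a forward step with centre $x_j'$ from $b\in B\cap\Omega$
changes $h_j$ by
\[
\mu_j\operatorname{Re}\bigl(t_+\,(1-\sigma_j't_+)^{-1}\,\beta_j(b,1)^{-1}\bigr).
\]
Each of the three factors is within $1/9$ of $1$, so this change is positive.

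Now suppose that $B$ has zero area.
Start at $b_0$ and take forward steps with centre $x_j$.
By $(*)$, we remain within $\rho/2$ of $b_0$ as long as $f\leq\rho/4$.
Letting $j\to\infty$, we see by compactness that $f$ takes every value in
$[0,\rho/4]$ at points of $B$ within $\rho/2$ of $b_0$.
By Lemma~\ref{slice} we may choose $\tau\in[0,\rho/4]$ so that the compact set
$\Sigma=B\cap\Omega\cap f^{-1}(\tau)$ has zero length.
Then $\Sigma$ contains no continuum.
So it has a non-empty subset $\Sigma_0$ that is open and closed in $\Sigma$ and
lies in the interior of $\Omega$.

Choose $\gamma>0$ so that the closed $2\gamma$-neighbourhood of $\Sigma_0$ lies
in $\Omega$ and misses $\Sigma\setminus\Sigma_0$.
By compactness there is an $\eta$ with $0<\eta<\gamma$ such that
\begin{equation}\label{gap}
\abs{f(b)-\tau}>\eta\quad\text{whenever $b\in B$ and
$\gamma\leq\dist(b,\Sigma_0)\leq2\gamma$.}
\end{equation}
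Consider the non-empty compact set
\[
Q=\{b\in B:\dist(b,\Sigma_0)\leq\gamma,\ \abs{f(b)-\tau}\leq\eta\}.
\]

Fix $j$ so large that all steps from $B\cap\Omega$ with centre $x_j$ or $x_j'$
are shorter than $\eta/10$.
Start at a point of $Q$ at which $h_j$ is largest, and take one forward step
with centre $x_j'$.
This increases $h_j$, and afterwards $\abs{f-\tau}<\eta+\eta/10$.
If $\abs{f-\tau}>\eta$, take steps with centre $x_j$ that move $f$ towards
$\tau$, and stop as soon as $\abs{f-\tau}\leq\eta$.
These steps change $f$ by less than $\eta/5$ in all, so by $(*)$ their total
length is less than $2\eta/5$.
The whole walk thus stays within $\gamma+\eta/2<2\gamma$ of $\Sigma_0$.
In particular it stays in $\Omega$, so each of its steps is available.
By \eqref{gap} the walk ends in $Q$, at a point where $h_j$ is larger than at
the start.  This is a contradiction.
\end{proof}

Theorem~\ref{trisecant} is proved. \qed

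\section{Proof of Theorem~\ref{main}}\label{mainsection}
Suppose the theorem is false.
By intersecting a counterexample with the flat spanned by five independent
points of it, we obtain a closed SG configuration $S$ of zero area spanning
$\Proj^4(\Quat)$.
By Theorem~\ref{countable} it is uncountable.
By Theorem~\ref{trisecant} it lies on countably many lines through a point
$[v]$.  We call these lines \emph{generators}.
We shall find a hyperplane that cuts $S$ in a real configuration.

By a \emph{segment} we mean a set $\{[w+vt]:t\in\R,\ 0\leq t\leq1\}$, where $w$
and $v$ are linearly independent.
For any $a,u\in\Quat$ with $u\neq0$, the points $[w+v(a+ut)]$ with $0\leq t\leq1$
also form a segment, as we see on replacing $w$ by $(w+va)u^{-1}$.

\begin{lemma}\label{segments}
The segments contained in $S$ span $\Proj^4(\Quat)$.
\end{lemma}

We first derive a contradiction from the lemma.
It gives a basis $v,w_1,\dots,w_4$ of $\Quat^5$ such that $[w_i+vt]\in S$ for
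all $i$ and all $t\in[0,1]$.
For $t=(t_1,\dots,t_4)\in[0,1]^4$, let $\Pi_t$ be the hyperplane spanned by the
four points $[w_i+vt_i]$.
It does not contain $[v]$.
So $S\cap\Pi_t$ is a countable closed SG configuration spanning $\Pi_t$.

Each generator joins $[v]$ to a point $[w]$ with $w=\sum_iw_ic_i$, where
$c_i\in\Quat$.  It meets $\Pi_t$ in the point
\begin{equation}\label{section}
\Bigl[\sum_{i=1}^4(w_i+vt_i)c_i\Bigr]=\Bigl[w+v\sum_{i=1}^4t_ic_i\Bigr].
\end{equation}
Call the generator \emph{real} if $c_1,\dots,c_4$ are real multiples of one
quaternion.
If it is not real, the $\R$-linear map $t\mapsto\sum_it_ic_i$ has rank at least
$2$.  As $t$ runs through any non-empty open set, the points \eqref{section}
then form a set of positive area.
So for such a generator, the closed set of $t$ for which the point
\eqref{section} lies in $S$ is nowhere dense.

By Baire's theorem there is a $t\in[0,1]^4$ such that every point of
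$S\cap\Pi_t$ lies on a real generator.
By \eqref{section}, all these points have real homogeneous coordinates with
respect to the vectors $w_i+vt_i$.
Thus $S\cap\Pi_t$ is a countable closed SG configuration spanning a copy of
$\Proj^3(\R)$.  This contradicts the real case of Theorem~\ref{countable}.

\begin{proof}[Proof of Lemma~\ref{segments}]
We begin by finding one segment.
A secant not passing through $[v]$ meets $S$ in a countable set, so it is split.
The lines through $[v]$ form a $1$-thin set.
By Lemmas~\ref{secants} and \ref{webexists}, $S$ therefore contains a $1$-web.
Each of $X,Y,Z$ is irreducible, so each lies in a generator.
By (W1), the generator containing $Y$ does not contain $x$, and so meets $L$ only
in $y$.  Likewise the generator containing $Z$ meets $L$ only in $z$.
Since $y\neq z$, we have $[v]\notin L$.

Represent $x,y,z$ by vectors, denoted by the same letters, with $z=x+y$.
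The points $[x+va]$, $[y+vb]$ and $[z+vc]$ are collinear exactly when $c=a+b$.
Suppose that $[x+va]\in X$ and $[y+vb]\in Y$, where $\abs{a}$ and $\abs{b}$ are
less than a sufficiently small fixed $r>0$.
Then (W2) gives $[z+v(a+b)]\in Z$.
Applying (W2) to the line joining this point to $[x]$ gives $[y+v(a+b)]\in Y$.

Since $[x]$ is not isolated in $X$, there are non-zero $a_j\to0$ with
$[x+va_j]\in X$.  We may assume that $a_j/\abs{a_j}\to u$.
For large $j$, induction on $m$ shows that $[y+va_jm]\in Y$ for all integers $m$
with $0\leq m\leq r/\abs{a_j}$.
As $Y$ is closed, it contains the segment $\{[y+vurt]:0\leq t\leq1\}$.

Now let $\{[w+vt]:0\leq t\leq1\}$ be a segment in $S$, let $\ell$ be its line,
and let $p\in S\setminus\ell$.
For each $t$, the line from $p$ to $[w+vt]$ contains a third point of $S$.
This point lies on a generator $m\neq\ell$ in the plane $\spn{\ell,p}$, with
$p\notin m$.
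For a fixed such $m$, the set of $t$ for which the line meets $S\cap m$ is
closed.  By Baire's theorem, for some $m$ this set contains a non-degenerate
interval.
The projection from $p$ of $\ell$ onto $m$ is induced by a linear map fixing
$v$, so it has the form $[w+vt]\mapsto[w'+vt]$.
Hence $S\cap m$ contains a segment.
Since $p\in\spn{\ell,m}$, the segments in $S$ span a flat containing every point
of $S$.
\end{proof}

Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{alldim}}\label{alldimsection}
We prove the first assertion by induction on $d$.
The case $d=4$ is Theorem~\ref{main}.
For $\D=\R$ we start instead from $d=2$, where the assertion says only that $S$
is non-empty.
So let $d\geq5$, or let $\D=\R$ and $d\geq3$, and suppose that
$\Haus^{d-2}(S)=0$.

By Theorem~\ref{countable}, $S$ is uncountable.
By Lemma~\ref{continuum} there are a point $x\in S$ and a continuum
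$\Gamma\subseteq\pi_x(S\setminus\{x\})$.
Extend $p_0=x$ to independent points $p_0,\dots,p_d$ of $S$, and take
corresponding homogeneous coordinates $\xi_0,\dots,\xi_d$.
The projection $\pi_x$ omits $\xi_0$.
After shrinking $\Gamma$ and renumbering $p_1,\dots,p_d$, we may assume that
$\xi_1$ does not vanish on $\Gamma$, and that one of the four real components of
$\xi_2\xi_1^{-1}$ is not constant on $\Gamma$.
Call this component $f$.
It is a locally Lipschitz function on $S'=S\cap\{\xi_1\neq0\}$, and $f(S')$
contains a non-degenerate interval.
By Lemma~\ref{slice} there is a $p\in S'$ such that the level set of $f$ through
$p$ is $\Haus^{d-3}$-null.

Let $F=\spn{p_0,p_3,\dots,p_d}$ and $\Pi=\spn{F,p}$.
The set $(S\cap\Pi)\setminus F$ lies in this level set, so it is
$\Haus^{d-3}$-null.  By \eqref{shadow}, so is $S\cap F$.
Thus $S\cap\Pi$ is a closed SG configuration that spans $d-1$ dimensions and has
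$\Haus^{d-3}(S\cap\Pi)=0$.
This contradicts the induction hypothesis.

For the second assertion, let $T\subset\Proj^2(\R)$ consist of the points
\[
[0,0,1]\quad\text{and}\quad[1,0,m],\ [0,1,m],\ [1,1,m]\qquad(m\in\Z).
\]
This is the known planar example, dual to the triangular lattice
\cite[Section~3]{EPS}; see also \cite{BDSYZ}.
It is closed, and it is an SG configuration because $[1,0,m]$, $[0,1,m']$ and
$[1,1,m+m']$ are collinear.

Let $S\subset\Proj^d(\R)$ consist of the points whose first three coordinates
either all vanish or represent a point of $T$.
This set is closed and spans $\Proj^d(\R)$.
It is a countable union of real $(d-2)$-flats, one for each point of $T$, so its
Hausdorff dimension is $d-2$.
If two points of $S$ lie in one of these flats, so does the real line through
them.
Otherwise the first three coordinates map that line bijectively onto a secant of
$T$, and a third point of $T$ lifts to a third point of $S$.
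So $S$ is an SG configuration, and Theorem~\ref{alldim} is proved. \qed

\bigskip
In these examples $\Haus^{d-2}(S)$ is infinite, whereas we have proved only that
it must be positive.
We do not know whether ``zero area'' can be replaced by ``finite area'' in
Theorem~\ref{main}.
We have also not described the extremal configurations.
Does every countable closed SG configuration spanning $\Proj^3(\Quat)$ lie on
nine concurrent lines, as the example in Section~\ref{countablesection} does?

\end{document}
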